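\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\bf Diffusion Approximations of Markovian Solutions\\ to Discontinuous ODEs in Higher Dimensions}
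\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a strong Markov process whose paths solve an ODE $\dot x=f(x)$ on $\R^d$, where $f$ is bounded and possibly discontinuous. For $d\ge3$ we prove that this process is a limit of diffusions with smooth drifts and vanishing noise, for every initial point, if and only if its transition kernels are of Baire class one. The noise intensities can be prescribed in advance. If convergence is required only at almost every initial point, neither the Baire condition nor the Markov property is needed. In the plane the characterization is false: we construct a strong Markov process of Baire class one which admits no diffusion approximation.
\end{abstract}

\section{Introduction}

Let $f:\R^d\to\R^d$ be bounded, and consider the Cauchy problem
\begin{equation}\label{ode}
\dot x=f(x),\qquad x(0)=x_0.
\end{equation}
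In general it has many solutions. One can ask which of them are recovered by smoothing $f$ and adding a small noise. For a scalar equation with regulated right hand side, under a ``no jam'' condition, Bressan, Mazzola and Nguyen \cite{BMN2} proved that all the Markov semigroups listed in their earlier work \cite{BMN1} arise in this way, simultaneously for all initial points. Their proof rests on that list and on the order of the real line. Here we study the problem in higher dimensions, where neither tool is available.

Carath\'eodory and Filippov solutions of (\ref{ode}) satisfy the differential inclusion
\begin{equation}\label{inc}
\dot x\in F(x),
\end{equation}
where
\begin{equation}\label{F}
F(x)=\bigcap_{r>0}\overline{\co}\,f\big(B(x,r)\big).
\end{equation}
More generally, we allow any multifunction such that
\begin{itemize}
\item[\bf(A)] {\it $F$ has closed graph and nonempty convex values, contained in a fixed ball $\overline B(0,M)$.}
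\end{itemize}
Let $\Omega=C(\R_+;\R^d)$, with coordinate process $X$, shifts $\Theta_t\omega=\omega(t+\cdot)$, and filtration $\mathcal F_t=\sigma(X_s;\,s\le t)$.

\begin{definition}
A Borel family $(P_x)_{x\in\R^d}$ of probability measures on $\Omega$ is {\bf compatible} with (\ref{inc}) if each $P_x$ is concentrated on solutions starting at $x$. It is {\bf strong Markov} if, for every $x$ and every bounded $(\mathcal F_t)$-stopping time $\tau$, the conditional law of $\Theta_\tau X$ given $\mathcal F_\tau$ under $P_x$ is $P_{X_\tau}$. We write $P_t(x,A)=P_x\{X_t\in A\}$.
\end{definition}

The filtration is not made right continuous. Hence exponential waiting times and instantaneous random choices of a direction, as in \cite{BMN1}, are allowed. So are all Borel deterministic semigroups. We call $P^{b,\sigma}_x$ the law of the solution to
\begin{equation}\label{sde}
dX=b(X)\,dt+\sigma\,dW,\qquad X_0=x.
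\end{equation}

\begin{definition}
A {\bf diffusion approximation} of (\ref{inc}) is a sequence of positive numbers $\sigma_n\to0$, together with uniformly bounded smooth fields $f_n$ which converge to $F$ in the sense of the graph:
\[
\lim_{n\to\infty}\ \sup_{|x|\le N}\dist\big((x,f_n(x)),\operatorname{Graph}F\big)=0\qquad\hbox{for all }N.
\]
Its laws and transition kernels are denoted by $P^{(n)}_x=P^{f_n,\sigma_n}_x$ and $P_t^{(n)}(x,\cdot)$.
\end{definition}

Recall that a real function is of {\em Baire class one} if it is a pointwise limit of continuous functions. Our main result is the following.

\begin{theorem}\label{t1}
Let $d\ge3$, let $F$ satisfy {\bf (A)}, and let $(P_x)$ be a strong Markov family compatible with (\ref{inc}). The following are equivalent.
\begin{itemize}
\item[(i)] For every $t>0$ and every bounded continuous $\vp$, the function $x\mapsto\int\vp(y)P_t(x,dy)$ is of Baire class one.
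\item[(ii)] There is a diffusion approximation such that
\begin{equation}\label{conv}
P^{(n)}_t(x,\cdot)\rightharpoonup P_t(x,\cdot)\qquad\hbox{for all }x\in\R^d,\ t>0.
\end{equation}
\item[(iii)] Every sequence of positive numbers $\sigma_n\to0$ is part of a diffusion approximation satisfying (\ref{conv}).
\end{itemize}
The equivalence also holds on path space. In this case (\ref{conv}) is replaced by $P_x^{(n)}\rightharpoonup P_x$ for all $x$, and (i) is required for all functions $x\mapsto\int\Phi\,dP_x$ with $\Phi\in C_b(\Omega)$.
\end{theorem}

Condition (i) can fail even if $f$ is H\"older continuous (Example~\ref{e1}). Moreover, the strong Markov property cannot be weakened to the Chapman--Kolmogorov equation (Example~\ref{e2}). Both obstructions disappear if a null set of initial points is discarded.

\begin{theorem}\label{t2}
Let $d\ge3$, let $F$ satisfy {\bf (A)}, and let $(P_x)$ be any family compatible with (\ref{inc}). Given a Borel probability measure $\nu$ on $\R^d$ and positive numbers $\sigma_n\to0$, there is a diffusion approximation with these intensities such that $P^{(n)}_x\rightharpoonup P_x$ for $\nu$-a.e.~$x$.
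\end{theorem}

In view of \cite{BMN2} and Theorem~\ref{t1}, one might expect the same characterization in dimension two. This is not the case.

\begin{theorem}\label{t3}
There exist a bounded Borel field $f:\R^2\to\R^2$ and a strong Markov family $(P_x)$, concentrated on Carath\'eodory solutions of (\ref{ode}), with the following properties. The function $x\mapsto\int\Phi\,dP_x$ is of Baire class one for every $\Phi\in C_b(\Omega)$, but no diffusion approximation of (\ref{inc})-(\ref{F}) satisfies (\ref{conv}).
\end{theorem}

We do not characterize the planar families that can be approximated, and we do not know whether Theorem~\ref{t2} holds for strong Markov families in the plane.

Section~\ref{s2} reduces Theorem~\ref{t1} to a uniform estimate, which is proved in Sections~\ref{s3} to \ref{s5}. Theorem~\ref{t2} is proved at the end of Section~\ref{s5}. The counterexamples are collected in Section~\ref{s6}.

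The idea is to guide the diffusion along a finite network of thin wires. When $d\ge3$ the wires can be made disjoint. The difficulty is that every point of a wire is also an initial point. Hence the law of the future, seen from any point of the network, must agree with the laws $P_x$ at nearby points, although these depend discontinuously on $x$. Three devices are used.
\begin{itemize}
\item Random decisions are postponed by visiting a sequence of decoy trajectories. They are then taken at points where they do no harm (Section~\ref{s3}).
\item A stopping rule with several thresholds joins finitely many trees into a network, without accumulation of errors (Section~\ref{s4}).
\item Away from the branching points, the drift is the optimal feedback for a stochastic control problem (Section~\ref{s5}).
\end{itemize}

Zero noise limits with a fixed drift go back to Bafico and Baldi \cite{BB}; see \cite{FMP,PP} for discontinuous drifts. Particular vector fields for which smoothing or noise fails to select a solution were constructed in \cite{CCS,DG,GGS}. For a fixed initial datum and a freely chosen regularization, the attainability of arbitrary limit statistics is studied in \cite{RSV}. On the existence of Markov selections we refer to \cite{CK} and to Chapter~12 in \cite{SV}. Our branching mechanism is a symmetric version of the one in \cite{BB,BMN2}, and keeping track of the conditional law of the future is the idea behind Knight's prediction process \cite{Kn}. Thin wires in dimension $d\ge 3$ play a similar role in the work of Camar-Eddine and Seppecher \cite{CS} on limits of diffusion energies.

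\section{Reduction to a uniform estimate}\label{s2}

The two versions of Theorem~\ref{t1} will be proved together. For paths $\omega,\omega'$ and probability measures $\pi,\pi'$ on $\Omega$, set
\[
d_\Omega(\omega,\omega')=\sup_{t\ge0}e^{-t}\min\{1,|\omega(t)-\omega'(t)|\},\qquad
\|\pi-\pi'\|=\sup_{\Phi\in\mathcal H}\Big|\int\Phi\,d(\pi-\pi')\Big|.
\]
For the path space version, $\mathcal H$ is the class of all 1-Lipschitz functions on $\Omega$. For the kernel version, it consists of those which depend on the position at a single time. In both cases, convergence in this seminorm follows from weak convergence on $\Omega$, and implies the convergence we want. Two further properties are immediate.
\begin{itemize}
\item[\bf(N1)] $\|\Law(Y)-\Law(Y')\|\le E\,d_\Omega(Y,Y')$. In particular, $\|\pi-\pi'\|$ is at most the total variation distance, and at most $1$. If $Y$ is $C$-Lipschitz, then $\|\Law(Y)-\Law(\Theta_sY)\|\le Cs$.
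\item[\bf(N2)] If two random paths coincide with a given path on $[0,s]$ and then continue with laws $\pi,\pi'$, their laws are at distance at most $e^{-s}\|\pi-\pi'\|$.
\end{itemize}

For $\eta>0$ define
\[
G_\eta(x)=\co F\big(B(x,\eta)\big)+B(0,\eta).
\]
This multifunction has open graph and convex values. By {\bf(A)}, if $f_n(x)\in G_{\eta_n}(x)$ for all $x$ and $\eta_n\to0$, then $f_n\to F$ in the sense of the graph. We fix $\eta<1$ and write $G=G_\eta$. A closed segment, traversed in a positive time with constant velocity $v$, is {\em admissible} if $v\in G(z)$ at each of its points $z$. This property is stable under small perturbations. Short chords of solutions to (\ref{inc}) are admissible.

\begin{definition}
A {\bf level function} for $(P_x)$ is an upper semicontinuous function $\ell:\R^d\to\{0,\dots,m\}$ with compact support such that, setting $\ve(x)=2^{-\ell(x)}$, every point $z$ has a neighborhood where
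\begin{equation}\label{level}
\|P_x-P_z\|\le\ve(x).
\end{equation}
\end{definition}

\begin{proposition}\label{p}
Let $d\ge3$, and let $\ell$ be a level function for a compatible strong Markov family. For every sufficiently small $\sigma>0$ there is a smooth field $b$ such that
\[
b(x)\in G_{3\eta}(x),\qquad\|P^{b,\sigma}_x-P_x\|\le26\,\ve(x)\qquad\hbox{for all }x\in\R^d.
\]
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{t1}, assuming Proposition~\ref{p}.} Clearly (iii) implies (ii). Since $P_x^{(n)}$ depends continuously on $x$, (ii) implies (i).

Assume (i). A real function is of Baire class one if and only if the preimages of open sets are $F_\sigma$ sets \cite[\S24]{Ke}. On laws of $M$-Lipschitz paths, the topology of $\|\cdot\|$ is separable and is generated by countably many functionals $\pi\mapsto\int\Phi\,d\pi$ with $\Phi\in\mathcal H$. Hence the preimage of every open ball under $x\mapsto P_x$ is an $F_\sigma$ set. For each $j\ge1$ we can thus cover $\R^d$ by compact sets $C_{j,i}$, $i\ge1$, on each of which $P_x$ has oscillation at most $2^{-j}$.

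Let $\ell_m(x)$ be the largest $j\in\{0,\dots,m\}$ such that $x\in C_{k,1}\cup\dots\cup C_{k,m}$ for all $1\le k\le j$. Every $z$ has a neighborhood that meets only those sets $C_{j,i}$, $i,j\le m$, which contain $z$. Therefore $\ell_m$ is a level function. Moreover, $\ell_m(x)\to\infty$ for every $x$. Given $\sigma_n\to0$, apply Proposition~\ref{p} with $\ell_m$ and $\eta=2^{-m}$, letting $m=m(n)\to\infty$ slowly enough. This yields (iii). \qed

In the next two sections $(P_x)$ and $\ell$ are as in Proposition~\ref{p}, with $m\ge1$, and we set $\delta=2^{-m}\le\ve(x)$. The {\em defect} of a law $\pi$ at a point $z$ is
\[
D(z,\pi)=\inf_{r>0}\ \sup_{|x-z|<r}\frac{\|\pi-P_x\|}{\ve(x)}.
\]
This function is jointly upper semicontinuous. By (\ref{level}), and because $\ve\ge\ve(z)$ near $z$, we have
\begin{equation}\label{D}
D(z,P_z)\le1,\qquad D(z,\pi)\le D(z,\pi')+\frac{\|\pi-\pi'\|}{\ve(z)},\qquad\|\pi-P_z\|\le\ve(z)D(z,\pi).
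\end{equation}
If $\ell(z)=0$, then $D(z,\pi)\le1$ for every $\pi$.

\section{Approximating a strong Markov process with a finite tree}\label{s3}

The strong Markov property enters through the following lemma.

\begin{lemma}\label{reg}
For every $y$, with $P_y$-probability one the map $t\mapsto P_{X_t}$ is left continuous and has right limits, in the weak topology.
\end{lemma}

\pf We work with the usual augmentation of $(\mathcal F_t)$, and use two facts from \cite[Chapters IV and VI]{DM}. Every predictable time coincides a.s.\ with an $(\mathcal F_t)$-stopping time. Every bounded measurable process has a predictable projection, unique up to indistinguishability, and this projection preserves uniform bounds.

Let $\Phi$ be 1-Lipschitz and set $H_t=\Phi(\Theta_tX)$. By the strong Markov property, the predictable projection of $H$ for $t>0$ is $\int\Phi\,dP_{X_t}$. The step process equal to $H_{k/n}$ on $]k/n,(k+1)/n]$ differs from $H$ by at most $M/n$. On each of these intervals its projection is the left limit of a c\`adl\`ag martingale. Hence $\int\Phi\,dP_{X_t}$ is a uniform limit of left continuous functions with right limits. For bounded $t$ the laws $P_{X_t}$ stay in a compact set, so it suffices to consider countably many $\Phi$. \qed

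\begin{definition}
A {\bf plan} with time step $h$ is an $(M+1)$-Lipschitz random path $Y$, together with a filtration $(\G_k)_{k\ge0}$ such that the restriction of $Y$ to $[0,(k+1)h]$ is $\G_k$-measurable. Its {\bf forecasts} are the conditional laws
\[
\Pi^k_t=\Law(\Theta_tY\,|\,\G_k),\qquad t\in[kh,(k+1)h].
\]
The plan is {\bf finite} if its paths are polygonal and each $\G_k$ is finite. In this case, the $k$-th step is {\bf good} if it consists of admissible segments and
\begin{equation}\label{good}
D(Y_t,\Pi_t^k)<6\qquad\hbox{for all }t\in[kh,(k+1)h].
\end{equation}
\end{definition}

\begin{lemma}\label{tree}
Given $y\in\R^d$ and $\gamma,L>0$, there is a finite plan with $Y_0=y$ such that $\|\Law(Y)-P_y\|<\gamma$ and
\[
\Prob\{\hbox{some step $k\le L/h$ is not good}\}<\gamma.
\]
\end{lemma}

\pf {\bf 1.} Let $X$ have law $P_y$, and take $0<h\le1$ with $Mh\le\delta$. Define
\[
J=\big\{\omega\,;\ \|P_{\omega(t)}-P_{\omega(h)}\|>\delta\ \hbox{ for some }t\in[0,h]\cap h\mathbb Q\big\}\in\mathcal F_h,\qquad q(x)=P_x(J).
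\]
At time $kh$, with $x=X_{kh}$, an {\em alarm} sounds if $\Theta_{kh}X\in J$. Otherwise it sounds according to an independent coin. The bias of the coin is chosen so that the total probability of an alarm, given $x$, is $\min\{1,q(x)/\delta\}$. Let $\widetilde P_x$ be the law of $\Theta_{kh}X$, given $x$ and given that the alarm sounds. This is a mixture of $P_x(\cdot|J)$ and $P_x(\cdot|J^c)$, and
\begin{equation}\label{tilde}
\widetilde P_x(J)=\max\{q(x),\delta\}\ge\delta.
\end{equation}
In particular, its total variation distance from $P_x$ is at most $\delta$.

\step2 Fix an integer $\lambda>1$ with $2M/(\lambda-1)<\eta/2$, and set $s_0=0$, $s_i=\lambda^{i-1}h$ for $i\ge1$. Let $I_0,I_1,\ldots$ be independent of each other and of everything else, with $\Prob\{I_k=i\}=\delta(1-\delta)^{i-1}$, $i\geq 1$.

We construct a path $Y$, revealing information as we proceed. At certain {\em renewal times} $kh$, the first being $0$, we shall have $Y_{kh}=X_{kh}=x$, and the conditional law of $\Theta_{kh}X$ given the information revealed so far will be $P_x$. At such a time we reveal whether the alarm sounds.

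\medskip
CASE 1: there is no alarm. We reveal $X$ on $[kh,(k+1)h]$ and set $Y=X$ there. The next renewal time is $(k+1)h$.

\medskip
CASE 2: the alarm sounds. Write $I=I_k$. Draw independent decoys $\xi^1,\xi^2,\ldots$ with law $\widetilde P_x$, and replace $\xi^I$ by $\Theta_{kh}X$. Given the past and the alarm, the $\xi^i$ are still independent with law $\widetilde P_x$, and independent of $I$. For $i=1,\dots,I$, on the $i$-th {\em leg} $[kh+s_{i-1},kh+s_i]$ let $Y$ move with constant velocity to the point $\xi^i(s_i)$. At the beginning of this leg we reveal $\xi^i$ on $[0,s_i]$. At its end we reveal whether $I=i$. The alarm depends on $X$ only up to time $(k+1)h\le kh+s_I$. Hence $kh+s_I$ is again a renewal time.

\medskip
Calling $\G_k$ the information revealed at times $\le kh$, we obtain a plan. Indeed, the velocity on the $i$-th leg differs from that of the chord of $\xi^i$ over $[s_{i-1},s_i]$ by at most
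\[
\frac{2Ms_{i-1}}{s_i-s_{i-1}}<\frac\eta2.
\]
On all legs of this alarm we have $|Y_t-x|\le Ms_I$ and $|Y_t-X_t|\le2Ms_I$. These legs are thus admissible if $2Ms_I<\eta$.

During the $i$-th leg the conditional probability of $I=i$ is $\delta$. If $I>i$, the conditional law of $\Theta_{kh}X$ is $\widetilde P_x$. Therefore, for every step $k'$ within this leg,
\begin{equation}\label{hide}
\|\Law(\Theta_{kh}X\,|\,\G_{k'})-P_x\|\le2\delta.
\end{equation}

\step3 Fix $L'>L+1$ and $0<\beta<\min\{\delta,\eta\}$. Call the index $k$ {\em safe} if
\[
2Ms_{I_k}\le\beta,\qquad D(z,P_{X_{kh}})<2\quad\hbox{whenever }|z-X_{kh}|\le Ms_{I_k}.
\]
Let $U$ be the event that Case 2 occurs at some unsafe index $k\le L'/h$. We claim that $\Prob(U)\to0$ as $h\to0$. Conditioning on the first such index and using (\ref{tilde}), we find
\begin{equation}\label{unsafe}
\delta\Prob(U)\le\Prob\{\Theta_{kh}X\in J\hbox{ for some unsafe }k\le L'/h\}.
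\end{equation}
Now condition on $X$. By Lemma~\ref{reg} there are times $0=t_0<\dots<t_N=L'+1$, independent of $h$, such that $P_{X_t}$ has oscillation at most $\delta$ on each interval $]t_j,t_{j+1}]$. Hence $\Theta_{kh}X\in J$ is possible only if $kh\le t_j<(k+1)h$ for some $j$. For these at most $N$ indices, left continuity gives
\[
(X_{kh},P_{X_{kh}})\to(X_{t_j},P_{X_{t_j}})\qquad\hbox{as }h\to0,
\]
while $s_{I_k}\to0$ in probability. Since $D$ is upper semicontinuous and $D(X_{t_j},P_{X_{t_j}})\le1$, all these indices are safe with conditional probability tending to one. By dominated convergence, the right hand side of (\ref{unsafe}) tends to zero.

\step4 Set $Z=\sup_{t\le L+1}d_\Omega(\Theta_tY,\Theta_tX)$. Outside $U$ we have $Z\le\beta+e^{L+1-L'}$. Choosing $L'$, then $\beta$, and then $h$, we can make $E[Z]$ and $\Prob(U)$ as small as we like. In particular, $\|\Law(Y)-P_y\|<\gamma/2$. By Doob's inequality, with probability greater than $1-\gamma/2$ the event $U$ does not occur and $E[Z|\G_k]\le\delta$ for all $k$. On this event we check (\ref{good}) for $k\le L/h$.

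In Case 1, the definition of $J$ and left continuity give $\|P_{X_t}-P_{X_{(k+1)h}}\|\le\delta$ throughout the step. By {\bf(N1)},
\[
\|\Pi^k_t-P_{Y_t}\|\le E[Z|\G_k]+Mh+\delta\le3\delta,
\]
and (\ref{D}) yields $D(Y_t,\Pi^k_t)\le4$.

In Case 2, by (\ref{hide}) every forecast on a leg is within $\delta+Ms_I+2\delta\le4\delta$ of $P_x$. Since $D(Y_t,P_x)<2$, we again obtain (\ref{good}). Moreover, the leg is admissible.

\step5 It remains to make the plan finite, keeping $h$ fixed. Let $Y^n$ be the polygonal path through the points $Y_{jh/n}$, $j\geq0$, rounded to the lattice $y+n^{-2}\mathbb Z^d$. Each $\G_k$ is countably generated. Let $\G^n_k\subset\G_k$ be generated by the restriction of $Y^n$ to $[0,(k+1)h]$ and by the first $n$ generators of each of $\G_0,\dots,\G_k$.

By martingale convergence, $\Law(Y^n|\G_k^n)\to\Law(Y|\G_k)$ in probability. Hence the forecasts converge in probability, uniformly for $t$ in each step. The pairs $(Y_t,\Pi_t^k)$ of one step form a compact set, and $\{D<6\}$ is open. Finally, for large $n$ the rounded chords of a solution, or of an admissible leg, are admissible. Thus $(Y^n,\G^n_k)$ has the required properties for large $n$. \qed

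\section{Joining the trees into a network}\label{s4}

\begin{definition}
A {\bf network} is a finite directed graph without isolated nodes, whose nodes have positions in $\R^d$ and whose arcs are admissible segments joining these positions. Arcs may cross or overlap. At each node, a random path chooses one of the outgoing arcs with assigned positive probabilities, independently of its past. At a {\bf terminal} node, which has no outgoing arc, it stays at rest. To each point of an arc, endpoints included, we associate the {\bf state} $(z,Q)$. Here $z$ is its position, and the forecast $Q$ is the law of the path which completes this arc and then continues at random.
\end{definition}

\begin{lemma}\label{net}
Let $K=\{\ell\ge1\}$. There exists $\rho\in\,]0,1[$ such that, for every $\theta>0$, some network has the following properties.
\begin{itemize}
\item[(i)] Every point of $K$ can be joined to a node by an admissible segment of duration less than $\theta$.
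\item[(ii)] From a state within distance $\rho$ of $K$, no terminal node can be reached before time $\log(1/\delta)$.
\item[(iii)] $\|Q-P_x\|\le21\,\ve(x)$ for every state $(z,Q)$ and every $x$ with $|x-z|\le\rho$.
\end{itemize}
\end{lemma}

\pf {\bf 1.} Let $B^*$ be a closed ball containing all points within distance $2+(M+1)\log(1/\delta)$ of $K$. For each $y\in B^*$, take the plan given by Lemma~\ref{tree} with $\gamma=\delta^{m+1}$ and $L=\log(1/\gamma)$.

Choose $v\in F(y)$ and move the first vertex of this plan from $y$ to $y^*=y+sv$. If $s>0$ is small, the conclusions of Lemma~\ref{tree} persist and $(M+1)s\le\delta$. For small $s$ we can also find a closed ball $U_y$ centered at $y$ with the following property. For each $p\in U_y$, the segment from $p$ to $y^*$ of duration $s$ is admissible, and $D(z,P_y)<2$ at all of its points. We call these segments {\em connectors}. We now retain finitely many points $y$, such that the interiors of the $U_y$ cover $B^*$.

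\step2 Consider one of these plans. Let $\mathcal B$ be the event that some step $k\le L/h$ is not good, and set
\[
N^k_t=e^{t-L}+\Prob(\mathcal B\,|\,\G_k),\qquad t\in[kh,(k+1)h].
\]
We stop the plan at the first pair $(k^*,\tau)$, in lexicographic order, such that
\begin{equation}\label{stop}
N^{k^*}_\tau\ge\delta^{\,\ell(Y_\tau)}.
\end{equation}
This first pair exists because $\ell$ is upper semicontinuous, and $\tau\le L$. A step which is not good is stopped at its very beginning. Hence only admissible segments are traversed. By optional stopping, for every pair $(k,t)$ preceding $(k^*,\tau)$,
\begin{equation}\label{super}
E\big[e^{-(\tau-t)}N^{k^*}_\tau\,\big|\,\G_k\big]\le N^k_t.
\end{equation}

The stopped plan is a finite tree with root $y^*$. At each stopping point $p=Y_\tau\in B^*$ we attach a connector, leading to the root of one of our trees. If $p\notin B^*$, we attach a short admissible segment, ending at a terminal node outside $B^*$. This defines a network which satisfies (ii). We call $Q_p$ the forecast at the beginning of the attached segment.

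\step3 By (\ref{stop}) and (\ref{super}),
\[
E[e^{-\tau}]\le\delta^{-m}(e^{-L}+\gamma)=2\delta.
\]
By {\bf(N2)}, the law of the network path starting at the root $y^*$ is thus within $2\delta+\gamma\le3\delta$ of $P_y$. On any connector leading to $y^*$, the forecast is then within $4\delta$ of $P_y$. Hence, by (\ref{D}),
\begin{equation}\label{con}
D(z,Q)<6\qquad\hbox{for all states on connectors.}
\end{equation}

\step4 We claim that $D(z,Q)\le20$ for all states. We can assume that $j=\ell(z)\ge1$. By (\ref{con}), we can also assume that $z=Y_t$ belongs to a tree, with $(k,t)$ preceding $(k^*,\tau)$. Then step $k$ is good and $N^k_t<\delta^j$. By {\bf(N2)},
\[
\|Q-\Pi^k_t\|\le E\Big[e^{-(\tau-t)}\,\|Q_p-\Pi^{k^*}_\tau\|\ \Big|\ \G_k\Big],\qquad p=Y_\tau.
\]
We split this expectation into three parts.
\begin{itemize}
\item If $\ell(p)<j$, then $N^{k^*}_\tau\ge\delta^{j-1}$. By (\ref{super}), this event contributes at most $\delta$.
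\item The event that step $k^*$ is not good has conditional probability at most $N^k_t<\delta$.
\item In the remaining case $p\in K$, and both $Q_p$ and $\Pi^{k^*}_\tau$ have defect less than $6$ at $p$. By (\ref{D}), their distance is at most $12\,\ve(p)\le12\,\ve(z)$.
\end{itemize}
Therefore $\|Q-\Pi^k_t\|\le14\,\ve(z)$. Together with (\ref{good}) and (\ref{D}), this proves the claim.

\step5 The states of our network, together with the states on all possible connectors, form a compact set on which $D\le20$. By the definition of $D$, there exists $\rho\in\,]0,1[$ such that (iii) holds on this whole set.

Now let $\theta>0$ be given. For $x\in K$, $v\in F(x)$ and small $s>0$, all points near $x$ can be joined to $x+sv\in B^*$ by admissible segments of duration $s<\theta$. By compactness, adding finitely many connectors we achieve (i). This does not change the other forecasts. \qed

\section{Approximating a network with smooth diffusions}\label{s5}

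The next lemma makes no reference to the family $(P_x)$. It is the only place where $d\ge3$ is used.

\begin{lemma}\label{real}
Let $d\ge3$ and $\delta,\rho\in\,]0,1[$, and choose $\theta>0$ with $(M+13)\sqrt\theta<\frac12\min\{\delta,\rho\}$. Assume that a network and a compact set $K$ satisfy (i) and (ii) of Lemma~\ref{net}. Then, for every sufficiently small $\sigma>0$, there is a smooth field $b$, with $b(x)\in G_{3\eta}(x)$ for all $x$, having the following property. For each $x\in K$ there is a convex combination $\overline Q$ of forecasts of states within distance $\rho$ of $x$, such that
\[
\|P_x^{b,\sigma}-\overline Q\|\le5\delta.
\]
\end{lemma}

\pf {\bf 1.} We first put the network in a convenient form. A {\em fork} with center $a$ consists of three short admissible arcs: a stem with velocity $v\ne0$ ending at $a$, and two arms starting at $a$, with velocities $v\pm w$ and probabilities $1/2$. We require
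\[
w\ne0,\qquad w\perp v,\qquad\overline B(v,d|w|)\subset G(a).
\]
Subdivide the arcs so that all durations are less than $\theta/2$, and approximate all probabilities by multiples of $2^{-N}$, $N\ge1$. Replace each non-terminal node by a binary tree of $2^N-1$ tiny forks, joined by short admissible arcs. To the $2^N$ free arms attach copies of the old outgoing arcs, in the right proportions, moving their initial points accordingly. The old incoming arcs end at the beginning of the first stem. The arcs which do not belong to forks are called {\em links}.

Since $d\ge3$, after small generic translations the forks and the terminal nodes are pairwise disjoint. We then treat the links one at a time. We insert a node at the midpoint of the link and move it slightly. Its new position is chosen outside the line through the two endpoints, and outside the cones, with vertices at these endpoints, over everything placed before. These sets have dimension at most two.

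We obtain a network whose arcs are nondegenerate and meet only at common nodes. Call $\Gamma$ their union. Each node which is neither a center nor terminal has exactly one outgoing arc. If all changes are small enough, the following also holds.
\begin{itemize}
\item Every path reaches a center or a terminal node in time less than $\theta$.
\item Property (i) remains true, the nodes in question being initial points of stems.
\item On a fork replacing an old node, each forecast is within $\delta$ of a convex combination of old forecasts at that node.
\item From forks within distance $\rho/2$ of $K$, no terminal node is reached before time $\log(1/\delta)-\log2$.
\end{itemize}

\step2 Fix a small radius $r>0$ and set $B_a=B(a,r)$ for each center $a$. The closures of these balls are disjoint, and each of them meets $\Gamma$ only in its own fork. The sphere $\partial B_a$ meets the stem at an {\em entry point}, and the arms at two {\em exit points}. Use orthonormal coordinates centered at $a$, with $v=|v|e_1$ and $w=|w|e_2$. On $B_a$ define
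\begin{equation}\label{fork}
b(x)=v+|w|\Big(\sgn(x_1x_2)\,e_2-\sum_{j\ge3}\sgn(x_j)\,e_j\Big)\in G(x).
\end{equation}
Let $\kappa>0$ be much smaller than $r$. The {\em mouth} of the fork is the closed ball of radius $2\kappa^2$ centered at $(-r+4\kappa^2)e_1$. The mouth of a terminal node is the closed ball of radius $2\kappa^2$ around it.

Consider (\ref{sde}) inside $B_a$, as $\sigma\to0$. The coordinate $X^1$ converges to a motion with speed $|v|$. By Tanaka's formula, each $|X^j|$, $j\ge2$, is a process reflected at zero. Its drift is $|w|\sgn(X^1)$ for $j=2$, and $-|w|$ for $j\ge3$. By continuity of the Skorokhod reflection map, it converges to the corresponding deterministic reflected motion.

A diffusion starting in the mouth is thus attracted to the stem. With probability tending to one it hits $\{x_2=0\}$, and later leaves $B_a$ along one of the arms. The drift (\ref{fork}) is symmetric under $x_2\mapsto-x_2$. Hence the probability of each arm tends to $1/2$. For fixed $\kappa$, all these limits are uniform over the mouth.

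\step3 Outside the balls $B_a$, the drift is found by solving a control problem. Let $\Gamma_0=\Gamma\setminus\bigcup_aB_a$. Let $\Lambda$ be the compact set of pairs $(z,v)$, where $z\in\Gamma_0$ and $v$ is the velocity of an arc containing $z$. Define the control sets and the running cost by
\[
\begin{array}{lll}
A(x)=\{b(x)\},&c(x,v)=\kappa+1&\hbox{if }x\in\bigcup_aB_a,\\[2mm]
A(x)=\overline{G(x)},\quad&c(x,v)=\kappa+\min\big\{1,\kappa^{-2}\dist((x,v),\Lambda)\big\}\quad&\hbox{otherwise.}
\end{array}
\]
Take a ball containing all points within distance $2$ of $K\cup\Gamma$, and remove the mouths. Call $\mathcal O$ the resulting smooth domain, and $\tau$ the exit time from $\mathcal O$. For $p>d$, the problem
\begin{equation}\label{hjb}
u-\frac{\sigma^2}2\Delta u=\min_{v\in A(x)}\{v\cdot\nabla u+c(x,v)\}\quad\hbox{in }\mathcal O,\qquad u=0\quad\hbox{on }\partial\mathcal O,
\end{equation}
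has a solution $u\in W^{2,p}(\mathcal O)$ with $0\le u\le2$.

Indeed, this follows by the classical policy iteration. Given a Borel selection $b_k$ of $A$, solve the linear problem with $v=b_k(x)$, by \cite[Theorem 9.15]{GT}. Call $u_k$ its solution, and let $b_{k+1}$ be a Borel minimizer for $\nabla u_k$. By the maximum principle, $0\le u_{k+1}\le u_k\le2$. The sequence is bounded in $W^{2,p}$, so it converges in $C^1$, and its limit solves (\ref{hjb}).

On $\mathcal O$, let $b$ be a Borel minimizer in (\ref{hjb}). Where $b$ is still undefined, take any Borel selection of $F$. We extend $u$ by zero on the mouths. Consider any Borel feedback $\alpha(t,x)\in A(x)$, the diffusion with drift $\alpha$, and a stopping time $\varsigma\le\tau$. By It\^o's formula for Sobolev functions \cite[Chapter 2]{Kr},
\begin{equation}\label{dpp}
u(x)\le E\Big[\int_0^\varsigma e^{-t}c\big(X_t,\alpha(t,X_t)\big)\,dt+e^{-\varsigma}u(X_\varsigma)\Big],
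\end{equation}
with equality if $\alpha=b$.

\step4 For $z\in\Gamma_0$, let $T(z)<\theta$ be the time needed by the network path from $z$ to reach an entry point or a terminal node. We claim that, for $r$ fixed small enough, $\kappa$ small, and $\sigma\le\sigma(\kappa)$,
\begin{align}
u(x)&\le\kappa(1-e^{-T(z)})+C\kappa^2&&\hbox{if }x\notin\textstyle\bigcup_aB_a,\ z\in\Gamma_0,\ |x-z|\le\kappa^2,\label{u1}\\
u(x)&\le\theta&&\hbox{if }x\in\textstyle\bigcup_a\overline B_a,\label{u2}\\
u(x)&\le4\theta&&\hbox{if }x\in K,\label{u3}
\end{align}
where $C$ does not depend on $\kappa,\sigma$. Let $S$ be the closed set of points $x$ which occur in (\ref{u1}). Notice that (\ref{u1}) implies $u\le2\kappa\theta$ on $S$.

Each estimate is proved by inserting into (\ref{dpp}) a control which, outside the balls $B_a$, is the velocity of a polygonal reference path. Since $u\le2$, events whose probability vanishes as $\sigma\to0$ can be neglected.

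To prove (\ref{u1}), let $z(t)$ be the network path from $z$, continued along the stem if necessary. Use the reference path
\[
z(t)+\Big(1-\frac{\mu t}{|x-z|}\Big)^+(x-z),
\]
or simply $z(t)$ if $x=z$. Here $\mu>0$ is so small, depending only on the network, that this path is admissible. The correction lasts a time $O(\kappa^2)$. Afterwards the running cost is $\kappa+o(1)$, as $\sigma\to0$. If $x$ is near an exit point, both the control and (\ref{fork}) point strictly out of that ball, so the time spent in it is $o(1)$. Finally, the path either reaches the mouth of a terminal node, or enters a ball within distance $\kappa^2$ of the stem. In the second case (\ref{fork}) brings it to the mouth in time $O(\kappa^2)$.

To prove (\ref{u2}), first use the velocity $v$ of the stem for a time $3r/|v|$. Both inside and outside $B_a$, the coordinate $X^1$ has drift $|v|$. The diffusion thus arrives in the region $\{x_1>r\}$, at distance $O(r)$ from $a$. From there, a segment of duration $O(r)$ with velocity close to $v+w$ leads to an arm, without meeting any ball. Hence $u(x)\le O(r)+2\kappa\theta+o(1)$, and (\ref{u2}) follows for small $r$.

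To prove (\ref{u3}), follow the segment given by (i), until reaching $S$ or one of the closed balls. This costs at most $2\theta$, and (\ref{u1}) or (\ref{u2}) then applies.

\step5 From now on we use the optimal feedback $b$. We let $\kappa=\kappa(\sigma)\to0$ so slowly that the conclusions of steps {\bf2} and {\bf4} remain valid as $\sigma\to0$.

Let the diffusion start in $S$, within distance $\kappa^2$ of an exit point $z$. From (\ref{u1}) and the equality in (\ref{dpp}) we obtain
\begin{gather}
E[1-e^{-\tau}]\le1-e^{-T(z)}+C\kappa,\label{time}\\
E\int_0^\tau e^{-t}\min\big\{1,\dist\big((X_t,b(X_t)),\Lambda\big)\big\}\,dt\le\kappa+C\kappa^2.\label{dev}
\end{gather}
Consider any limit in law of $(X,\tau)$ in $\Omega\times[0,\infty]$. By (\ref{dev}), up to time $\tau$ the limit path stays in $\Gamma_0$, and in the interior of an arc it moves with the velocity of that arc. It is therefore the network path from $z$, possibly with pauses at nodes. If $\tau<\infty$, then $X_\tau$ is an entry point or a terminal node. Hence $\tau\ge T(z)$, with equality only if there is no pause. By (\ref{time}), equality holds almost surely.

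We combine this with step {\bf2} and the strong Markov property of the diffusion. The limit time from one mouth to the next is bounded away from zero, so finitely many iterations cover any bounded time interval. We conclude that the diffusion started in the mouth of a fork converges in law to the network path from its entry point, until the latter reaches a terminal node. The convergence is uniform over the mouth. For forks within distance $\rho/2$ of $K$, the two laws are thus at distance at most $2\delta+o(1)$.

\step6 Now let $x\in K$. Outside $S$ we have $c\ge1$. By (\ref{u3}), the first time $\tau_1$ at which the diffusion reaches $S$ or leaves $\mathcal O$ satisfies $E[1-e^{-\tau_1}]\le4\theta$. Since $c\ge\kappa$ everywhere and $u\le2\kappa\theta$ on $S$, we also have $E[1-e^{-(\tau-\tau_1)}]\le2\theta$. Therefore
\[
E[1-e^{-\tau}]\le6\theta,\qquad\Prob\{\tau>\sqrt\theta\}\le12\sqrt\theta.
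\]
Apart from an event of probability $12\sqrt\theta+o(1)$, the diffusion thus reaches, within time $\sqrt\theta$, the mouth of a fork at distance less than $\rho/2$ from $x$. On this event, the expected distance between $X$ and $\Theta_\tau X$ is at most $(M+1)\sqrt\theta+o(1)$. By the strong Markov property and steps {\bf1} and {\bf5}, there is a convex combination $\overline Q$ as in the statement with
\[
\|P^{b,\sigma}_x-\overline Q\|\le(M+13)\sqrt\theta+2\delta+\delta+o(1)\le4\delta,
\]
for all small $\sigma$, uniformly for $x\in K$.

\step7 Finally, for fixed $\sigma$, let $b_s$ be a mollification of $b$ at scale $s<\eta$. Then $b_s(x)\in G_{3\eta}(x)$, and $b_s\to b$ boundedly and almost everywhere as $s\to0$. By Girsanov's theorem, the relative entropy of $P^{b,\sigma}_x$ with respect to $P_x^{b_s,\sigma}$ on $\mathcal F_T$ is
\[
\frac1{2\sigma^2}\,E\int_0^T|b-b_s|^2(X_t)\,dt.
\]
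By Krylov's $L^p$ estimate for occupation measures \cite[Chapter 2]{Kr}, this tends to zero uniformly for $x\in K$. Hence $\|P_x^{b_s,\sigma}-P_x^{b,\sigma}\|\le\delta$ on $K$, for small $s$. \qed

\noindent{\bf Proof of Proposition~\ref{p}.} Where $\ell=0$ there is nothing to prove. On $K=\{\ell\ge1\}$, Lemmas~\ref{net} and \ref{real} give
\[
\|P_x^{b,\sigma}-P_x\|\le21\,\ve(x)+5\delta\le26\,\ve(x).
\]
This also completes the proof of Theorem~\ref{t1}. \qed

\noindent{\bf Proof of Theorem~\ref{t2}.} We use the path space norm, and take $\delta=\eta=2^{-k}$. By Lusin's theorem, $x\mapsto P_x$ is continuous on a compact set $K_0$ with $\nu(K_0)>1-\delta$. For $y\in K_0$, choose an open neighborhood $V_y$ such that $\|P_x-P_y\|\le\delta$ on $V_y\cap K_0$.

Approximate $P_y$, with error less than $\delta$, by a law on finitely many polygonal paths from $y$. These are admissible up to a time $T>\log(1/\delta)$, and then end at terminal nodes. As in step {\bf1} of the proof of Lemma~\ref{net}, move their initial point to $y^*$ and choose a ball $U_y$, so that all connectors lie in $V_y$ and have duration at most $\delta/(M+1)$. Retain finitely many points $y$, such that the interiors of the $U_y$ cover $K_0$.

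The union $\Gamma_1$ of the polygonal paths is compact and has Lebesgue measure zero. By Fubini's theorem, after a small translation of these paths we have $\nu(\Gamma_1)=0$. Choose $\rho>0$ such that $\nu(B(\Gamma_1,2\rho))<\delta$, and such that all points within distance $\rho$ of a connector to $y^*$ lie in $V_y$. Set $K=K_0\setminus B(\Gamma_1,2\rho)$, and add finitely many connectors so that (i) of Lemma~\ref{net} holds, with $\theta$ as in Lemma~\ref{real}.

Every state within distance $\rho$ of a point $x\in K$ lies on a connector. Hence (ii) holds, and the forecast of this state is within $3\delta$ of $P_x$. For all small $\sigma$, Lemma~\ref{real} yields a drift with $\|P_x^{b,\sigma}-P_x\|\le8\delta$ on $K$. The set $K$ does not depend on $\sigma$, and $\nu(K)>1-2^{1-k}$. We conclude by the Borel--Cantelli lemma, letting $k=k(n)\to\infty$ slowly enough. \qed

\section{Counterexamples}\label{s6}

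We use the following facts \cite[\S24]{Ke}. A Baire class one function has a point of continuity on every nonempty closed set. The class is closed under uniform limits. A function belongs to it if its restrictions to countably many $F_\sigma$ sets, covering the space, do.

\begin{example}\label{e1}{\rm
Let $d\ge2$ and $f(x)=(\min\{1,\sqrt{|x_1|}\},0,\dots,0)$. On the hyperplane $x_1=0$, let trajectories stop forever if $x_2$ is rational, and move on without delay otherwise. This is a Borel deterministic semigroup. Its time one map is nowhere continuous along the $x_2$-axis. Hence (\ref{conv}) fails for every diffusion approximation.}
\end{example}

\begin{example}\label{e2}{\rm
Let $d\ge1$, $Z=\{0\}\cup\{-2^{-j};\,j\ge1\}$, and $f(x)=(\min\{1,\dist(x_1,Z)^{1/2}\},0,\dots,0)$. At $x_1=-2^{-j}$, trajectories wait for independent exponential times with mean $2^{-j}$. Trajectories coming from $x_1<0$ cross $H=\{x_1=0\}$ without delay, while those starting on $H$ stay there. The crossing time has no atoms, so the Markov property holds at deterministic times. The family is continuous on each hyperplane $x_1=z$, $z\in Z$, and on each of the remaining open slabs and half-spaces. It is thus of Baire class one.

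Assume (\ref{conv}), and set $R_n(x)=E^{(n)}_x\int_0^\infty e^{-t}\min\{1,(X_t^1)^+\}\,dt$. Then $R_n\to0$ on $H$, while $R_n(-1,x')\to c>0$, with $c$ independent of $x'$. By Baire's theorem, $R_n\le c/2$ for all large $n$ on some relatively open ball of $H$, with center $(0,x')$. For the diffusion starting at $(-1,x')$, the last $d-1$ coordinates converge to $x'$ on bounded time intervals. The strong Markov property of the diffusion at the hitting time of $H$ gives $R_n(-1,x')\le c/2+o(1)$, a contradiction.

In particular, for $d=1$ the theorem in \cite{BMN2} should be read as a statement about the semigroups listed in \cite{BMN1}, which are strong Markov.}
\end{example}

\noindent{\bf Proof of Theorem~\ref{t3}.}
{\bf 1.} A {\em wedge} $\W$ is a closed triangle with an apex $y$, $0\le y_1<1$, and with base on the line $x_1=1$. The segments from the apex to the base are its {\em rays}. We call $c_\W$ the length of the base, and $c_\W/(1-y_1)$ the aperture.

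In the interior of the base, fix three open intervals $I_1<I_2<I_3$, whose closures are disjoint and do not contain the endpoints of the base. The open triangles with apex $y$ and bases $I_i$ are the {\em lanes} of $\W$. Fix also two rays, called {\em walls}, ending in the two open gaps between these closures.

Next, choose a sequence of disjoint closed intervals in the interior of the base. They avoid the sets $\overline I_i$ and the endpoints of the walls, and they accumulate at these two endpoints only. Each interval is the base of a {\em child} of $\W$, whose apex is an interior point of the ray ending at the midpoint of that interval. We choose these apexes so that they accumulate at every point of both walls.

Start from the wedge $\W_0$ with apex at the origin and base $\{1\}\times[-\frac12,\frac12]$, and iterate this construction. By shrinking the bases of the children about their midpoints, we can make the sum of all apertures at most $2$. Then all rays have slopes in $[-1,1]$. Let $K$ be the part of the closure of the set of apexes which lies in $\{x_1<1\}$. It contains all walls, except for their endpoints on $x_1=1$, and it meets no lane.

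\step2 Split $]0,\infty[$, up to two points, into open intervals $T_1,T_2,T_3$, each having probability $1/3$ under the exponential law with mean one. For each wedge, fix a function $\chi$ mapping each $I_i$ homeomorphically onto $T_i$. We now define the dynamics.

In the region $x_1<1$ we have $\dot x_1=1$, and the following rules apply.
\begin{itemize}
\item Outside $\W_0$ the motion is horizontal.
\item At a point of a wedge which is not its apex and belongs to none of its children, the motion follows the ray through that point.
\item At an apex, the path chooses the ray ending at a random point $\xi\in I_1\cup I_2\cup I_3$, such that $\chi(\xi)$ is exponential with mean one.
\item At a point belonging to infinitely many nested wedges, the path follows their intersection, which is a segment.
\end{itemize}
Thus a path which meets a child either hits its apex or continues along one of its sides. A lane can be entered only through its apex.

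In the region $x_1\ge1$ the motion is horizontal with unit speed, except for a {\em delay}. If the line starts at a point $\xi\in I_i$ of some wedge $\W$, then the strip $2\le x_1<2+c_\W$ is crossed with constant speed, in time $c_\W+\chi(\xi)$. On every other line, the path waits at $x_1=2$ for an exponential time with mean one.

The only random ingredients are the choice at an apex and the memoryless waiting time. We thus obtain a strong Markov family. Its paths are Carath\'eodory solutions for a bounded Borel field $f$, which vanishes at the waiting points and which we set equal to $(1,0)$ at apexes. The multifunction (\ref{F}) satisfies
\[
F\subset\{1\}\times[-1,1]\ \hbox{ for }x_1<2,\qquad F\subset[0,1]\times\{0\}\ \hbox{ for }x_1>1,\qquad F=\{(1,0)\}\ \hbox{ for }x_1>3.
\]
Let $\Sigma$ be the complement of the lanes in $\{x_1<1\}$. From every point of $\Sigma$, and in particular from every point of $K$, the delay is exponential with mean one.

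\step3 We check the Baire condition. The map $x\mapsto P_x$ is continuous on each lane and on each half-strip $[1,\infty[\,\times I_i$. On the remaining part of $\{x_1\ge1\}$, it is continuous separately for $x_1\le2$ and for $x_1>2$. It remains to consider the $F_\sigma$ set $\Sigma$.

Given $\epsilon>0$, retain finitely many wedges, including $\W_0$, all wedges with $c_\W>\epsilon$, and all their ancestors. Let $(P'_x)$ be defined by the same rules, using these wedges only. This family is continuous on each piece of a finite polygonal partition, so it is of Baire class one.

For $x\in\Sigma$, the two motions agree until they meet a discarded wedge. Let $\W$ be the largest discarded wedge at that point. Up to the line $x_1=1$, both paths then remain in the triangle spanned by the base of $\W$ and the apex of its parent. The vertical sections of this triangle have length at most $\epsilon$. Both paths undergo an exponential delay with mean one, inside the strip $2\le x_1\le2+\epsilon$. Coupling the delays, we get $\|P_x-P'_x\|\le2\epsilon$ in the path space norm. Hence the restriction to $\Sigma$ is a uniform limit of Baire class one maps.

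\step4 Assume that a diffusion approximation satisfies (\ref{conv}). Let $\tau$ be the exit time from the square $\mathcal R=\,]-1,1[^2$, and let $\tau'$ be the first later time at which $X^1=4$. Consider the events and the functions
\[
B_i=\{X^1_\tau=1,\ \tau'-\tau-3\in T_i\},\qquad u_i^n(x)=P_x^{(n)}(B_i).
\]
These events depend only on the path after $\tau$. Hence $u_i^n$ is harmonic in $\mathcal R$ for the operator $\frac{\sigma_n^2}2\Delta+f_n\cdot\nabla$, and in particular continuous.

Let $x\in K$. Every limit point of $P_x^{(n)}$ is concentrated on solutions of (\ref{inc}), and has the same one-time marginals as $P_x$. For its paths, $\tau=1-x_1$ and $\{\tau'\le t\}=\{X^1_t\ge4\}$, and both lines are crossed transversally. Therefore $u^n_i(x)\to1/3$. By Baire's theorem there is a nonempty, relatively open subset of $K$ on which
\begin{equation}\label{baire}
u_i^n\ge\frac13-\frac1{10}\qquad\hbox{for }i=1,2,3\hbox{ and all large }n.
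\end{equation}
This subset contains the apex $y$ of some wedge. Let $V$ be the union of the two walls of this wedge. Then (\ref{baire}) holds on $V\cap\{x_1\le y_1+2s\}$, for some $s>0$ with $y_1+2s<1$.

Under any limit point of $P_y^{(n)}$, at each time $t\in\,]0,1-y_1[$ the path is a.s.\ inside one of the three lanes. There, and on the horizontal continuations of the lanes, (\ref{inc}) has unique solutions. Hence the path follows a ray, and $P^{(n)}_y\rightharpoonup P_y$ on $\Omega$.

With the intervals $I_i$ of this wedge, and dropping the index $n$, define
\[
E_i=B_i\cap\{X_\tau\in I_i\},\qquad h_i(x)=P_x^{(n)}(E_i),\qquad g=1-h_1-h_2-h_3.
\]
These functions are nonnegative and harmonic in $\mathcal R$. Since the $B_i$ are disjoint,
\begin{equation}\label{h}
h_i\ge u_i-g.
\end{equation}
Moreover, $h_i(y)\to1/3$ and $g(y)\to0$ as $n\to\infty$.

\step5 Let $\lambda$ be the largest value of $x_1$ on the compact set
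\[
\big\{x\in V\,;\ x_1\le y_1+s,\ g(x)\le\sqrt{g(y)}\big\},
\]
which contains $y$. Suppose it is attained on the upper wall. The other case is symmetric, with $I_3$ in place of $I_1$. Let $z$ be the point of the upper wall with $z_1=\lambda+10\sigma^2$.

After rescaling space by $\sigma^2$, our operator becomes a multiple of the Laplacian plus a uniformly bounded drift. Harnack's inequality \cite[Theorem 8.20]{GT} thus gives $g(z)\le C\sqrt{g(y)}\to0$, with $C$ independent of $n$. By (\ref{baire}) and (\ref{h}),
\begin{equation}\label{low}
h_1(z)>\frac15\qquad\hbox{for large }n.
\end{equation}

\step6 For large $n$, the first component of $f_n$ is at least $1/2$ on $\mathcal R$. Hence $\exp(-X^1_t/\sigma^2)$ is a supermartingale up to time $\tau$. From any starting point, the probability that $X^1$ falls $5\sigma^2$ below its initial value before time $\tau$ is therefore at most $e^{-5}$.

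Start the diffusion at $y$, and let $\varsigma$ be the hitting time of the line $x_1=\lambda+5\sigma^2$. Let $A$ be the event that
\begin{itemize}
\item the path leaves $\mathcal R$ through its right side,
\item it does not touch $V\cap\{x_1>\lambda\}$ up to time $\tau$,
\item it does not return to the line $x_1=\lambda$ during $[\varsigma,\tau]$.
\end{itemize}
By the maximal inequality for the martingale $g(X_t)$, the probability of touching $V\cap\{\lambda<x_1\le y_1+s\}$ is at most $\sqrt{g(y)}$. The probability of touching $V$ further to the right tends to zero, because $P_y^{(n)}\rightharpoonup P_y$. Hence, for large $n$,
\[
\Prob(A^c)\le e^{-5}+o(1)<\frac1{100}.
\]

Let $\mathcal M$ be the region strictly between the walls, and set $C_0=\{\varsigma<\tau,\ X_\varsigma\in\mathcal M\}$. On $A$, the path crosses no wall during $[\varsigma,\tau]$. Therefore
\[
\Prob(A\cap C_0)\ge h_2(y)-\frac1{100}>\frac14,\qquad E\big[h_1(X_\varsigma);\,C_0\big]=\Prob(E_1\cap C_0)\le\frac1{100}.
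\]
By the maximal inequality, the probability that $C_0$ occurs and that $h_1(X_t)$ reaches $1/10$ during $[\varsigma,\tau[$ is at most $1/10$. Consequently there is a continuous curve in $\mathcal M$, joining the lines $x_1=\lambda+5\sigma^2$ and $x_1=1$, along which $h_1<1/10$ before its endpoint.

The point $z$ lies above this curve, while $I_1$ lies below it. Since we are in the plane, a path from $z$ which leaves $\mathcal R$ through $I_1$ must first meet either the curve or the line $x_1=z_1-5\sigma^2$. Hence
\[
h_1(z)\le\frac1{10}+e^{-5}<\frac15,
\]
contradicting (\ref{low}). \qed

\end{document}
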